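\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\dv}{\mathsf{d}}
\newcommand{\fq}{\mathfrak{q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Waves at a Kasner-like timelike singularity]{Well-posedness and reflection of waves at a nonstatic Kasner-like timelike singularity}
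\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Klein--Gordon equation near a timelike curvature singularity of Kasner type. No symmetry is assumed, and the Kasner exponents and axes may vary in space and time. The first result is that the Cauchy problem is well posed in the energy space when the singularity is repulsive, as those of the negative mass Schwarzschild and Reissner--Nordstr\"om metrics are. For this class it answers the question of Horowitz and Marolf on the nonstatic case. An example shows that the energy estimate can fail when one direction is attractive. The second result is that Kasner-like singularities reflect the Sobolev wavefront set without loss and, unlike cone points, without diffraction. Both proofs use a Morawetz multiplier of fractional degree, which is changed into a dilation below a frequency-dependent scale.
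\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we consider the equation $(\Box_g-m^2)u=f$, $m\ge0$, near a timelike curvature singularity. We ask whether a wave which reaches the singularity has a well defined evolution, and along which light rays its wavefront set comes back.

On a static spacetime, Wald \cite{Wa} defined the evolution by a self-adjoint extension of the spatial operator. Horowitz and Marolf \cite{HM} used this to probe singularities with waves. In Section III of their paper they ask about the general nonstatic case, and leave it open. Much of the later work keeps a timelike Killing field, see e.g.\ \cite{IH,Se,ST}. Time-dependent theories exist for conic singularities, by Vickers--Wilson \cite{VW} and in great generality by Hintz \cite{Hi}, and for asymptotically anti-de Sitter boundaries, by Vasy \cite{Va2}. To our knowledge none of them covers a general time-dependent deformation of the negative mass Schwarzschild singularity.

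The second question has two known kinds of answer. At a smooth or anti-de Sitter boundary, a transversal ray is reflected into a single ray \cite{Va2}. At a cone point, one incoming ray in general produces singularities on all outgoing rays, by Cheeger--Taylor \cite{CT} and Melrose--Wunsch \cite{MW}. Null geodesics which bounce off a curvature singularity are much used in holography \cite{GVV,CZ}. There they are studied by separation of variables or by H\"ormander's interior propagation theorem, which does not apply at the singularity. We know of no propagation theorem at a singularity of Schwarzschild type, even a static one.

We work with metrics which as $\rho\to0$ are asymptotic to
\begin{equation}\label{kasner}
d\rho^2-\rho^{2p_0(w)}(e^0)^2+\sum_{i=1}^{d-1}\rho^{2p_i(w)}(e^i)^2,\qquad p_a<1 .
\end{equation}
Here $w$ denotes $d$ coordinates along the singularity, time included, and $(e^a)$ is a coframe with dual frame $(E_a)$. The singularity is \emph{repulsive} if $p_i>p_0$ for all $i\ge1$. Precise definitions are in Section \ref{defs}.

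After a conformal change, \eqref{kasner} becomes $dx^2-(e^0)^2+\sum x^{2\beta_i}(e^i)^2$ with $\beta_i<1$, and repulsive means $\beta_i>0$. There are two difficulties. The time derivative of the energy is not bounded by the energy, since it has coefficients as large as $x^{-\beta_i}$. Also, in the repulsive case the cross sections shrink to a point, so causality does not prevent a disturbance from spreading along the whole singularity at once. Both are overcome because $x^{-\beta_i}$ is integrable along light rays. To transfer this fact to waves we use the multiplier $x^{1-\gamma}\partial_x$ with $\max\beta_i<\gamma<1$, modified near $x=0$ according to the frequency.

We now state the results. We write $\En_u(t)$ for the energy of $u$ at time $t$, and $\cH_t$ for the energy space.

\begin{theorem}[Well-posedness]\label{thmA}
Let $(M,g)$ be a spacetime with repulsive singular boundary, as in Section \ref{global}. For all Cauchy data in $\cH_0$, and all $f$ with $\|f\|_{t_0}<\infty$ for every $t_0$, there is a unique finite energy solution of $(\Box_g-m^2)u=f$ with these data. Its data at time $t$ lie in $\cH_t$, and
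\begin{equation}\label{enest}
\En_u(t)\le C_{t_0}\big(\En_u(0)+\|f\|_{t_0}^2\big),\qquad |t|\le t_0 .
\end{equation}
For $f=0$ the evolution $\cH_0\to\cH_t$ is an isomorphism which preserves the Klein--Gordon product.
\end{theorem}

\begin{proposition}[An attractive direction]\label{propB}
Let $m=0$ and
\[
g=d\rho^2-dt^2+\rho^{-2b(t)}dy_1^2+\rho^{2b(t)}dy_2^2,\qquad y\in\mathbb T^2,
\]
where $b$ is smooth, $0<b<1$ and $b'<0$. Then for every $t>0$ the estimate \eqref{enest} fails for finite energy functions supported in $\rho\le1$.
\end{proposition}

The next theorem is local and allows attractive directions. We call $w_0$ \emph{regular} if for each $i$ either $p_i(w_0)\neq p_0(w_0)$ or $p_i\equiv p_0$ near $w_0$. Let $I_+,I_0,I_-$ be the sets of indices $a$ for which $p_a(w_0)-p_0(w_0)$ is positive, zero, negative. A covector $\theta_0$ at $w_0$ is \emph{hyperbolic} if
\begin{equation}\label{hyp}
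\theta_0(E_i)=0\quad(i\in I_+),\qquad R:=\theta_0(E_0)^2-\sum_{i\in I_0\setminus\{0\}}\theta_0(E_i)^2>0 .
\end{equation}
A \emph{ray} is a null geodesic lifted to the cotangent bundle, and $\theta$ is the $dw$-part of its covector. It \emph{arrives at} $(w_0,\theta_0)$ if $(\rho,w,\theta)\to(0,w_0,\theta_0)$ at its final end, and \emph{leaves} $(w_0,\theta_0)$ if this holds at its initial end.

\begin{theorem}[Wavefront set statement]\label{thmC}
Let $g$ be Kasner-like near a regular point $w_0$, and let $\theta_0$ be hyperbolic. Let $u$ be a finite energy solution of $(\Box_g-m^2)u=0$ near $(0,w_0)$, and let $s\in\RR$.
\begin{enumerate}
\item $\WF^s(u)$ contains a ray leaving $(w_0,\theta_0)$ if and only if it contains a ray arriving there.
\item Assume the subcriticality condition: $p_i+p_j-p_k<1$ at $w_0$ whenever $i,j\in I_+$ and $e^k([E_i,E_j])$ does not vanish identically near $w_0$. Then exactly one ray arrives at $(w_0,\theta_0)$ and exactly one leaves.
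\end{enumerate}
\end{theorem}

\begin{corollary}[No diffraction]\label{corD}
In the setting of Theorem \ref{thmA} let $\dim M=4$. At each point of the singularity exactly one future directed null geodesic ends and exactly one begins. A finite energy solution with $f=0$ is microlocally $H^s$ along the first if and only if it is so along the second.
\end{corollary}

Several ideas are borrowed. The multiplier is of Morawetz type \cite{Mo}. The use of a local smoothing estimate to close an energy estimate is familiar from Schr\"odinger equations \cite{Doi}. The plan of the proof of Theorem \ref{thmC}(1), a commutator estimate followed by a limit of rays, is that of Vasy \cite{Va1}, where the escape function is $x\xi$. Our commutator expansion is of the kind used in \cite{HSS}.

The paper has three parts.
\begin{enumerate}
\item Sections \ref{defs} and \ref{red} give the definitions, reduce to a model form, and introduce the multiplier.
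\item Section \ref{wp} proves Theorem \ref{thmA} and Proposition \ref{propB}.
\item Sections \ref{rays}--\ref{main} prove Theorem \ref{thmC} and Corollary \ref{corD}. They do not use Section \ref{wp}.
\end{enumerate}

\begin{remark}[Open problems]
We do not treat oscillatory singularities, boundary conditions other than the Friedrichs one, or fields of higher spin. With attractive directions, well-posedness with a loss of derivatives remains possible.
\end{remark}

\section{Kasner-like timelike singularities}\label{defs}

\subsection{Definition and examples}
Let $W\subset\RR^d$ be open. Denote by $\cA$ the smooth functions on $(0,\rho_0]\times W$ whose derivatives $(\rho\partial_\rho)^j\partial_w^\alpha$ are all bounded, locally uniformly in $w$. Denote by $\cA_+$ the functions which, locally in $w$, lie in $\rho^\epsilon\cA$ for some $\epsilon>0$.

A metric $g$ is \emph{Kasner-like} if there are a smooth frame $E_0,\dots,E_{d-1}$ and smooth functions $p_a<1$ on $W$ such that
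\begin{itemize}
\item the matrix of $g$ in the frame $\partial_\rho,\rho^{-p_0}E_0,\dots,\rho^{-p_{d-1}}E_{d-1}$ equals $G_0:=\diag(1,-1,1,\dots,1)$ modulo $\cA_+$;
\item $\kappa:=(p_1+\dots+p_{d-1})/(1-p_0)$ is constant.
\end{itemize}
The Kasner relation $\sum p_a=1$ gives $\kappa=1$. The exponents are $(-\frac13,\frac23,\frac23)$ for negative mass Schwarzschild and $(-\frac12,\frac12,\frac12)$ for Reissner--Nordstr\"om. The gas giants of \cite{dH} correspond to $p_0=0$ and $p_i<0$. Vacuum timelike singularities without symmetry were constructed by Klinger \cite{Kl}.

\subsection{Finite energy}
Near the singularity put
\[
e(u)=|\partial_\rho u|^2+\sum_a|\rho^{-p_a}E_au|^2+\rho^{-2p_0}|u|^2 ,
\]
and away from it let $e(u)$ be the usual $H^1$ density. Let $\cD$ be the closure of $C_c^\infty$ in the norm $(\int e(u)\,d\mathrm{vol}_g)^{1/2}$. We say that $u$ has \emph{finite energy} if $\chi u\in\cD$ for all cutoffs $\chi$ that are smooth and compactly supported in $\{\rho\geq0\}$. This is the Friedrichs boundary condition. For $\kappa\ge1$ it follows from local integrability of $e(u)$ up to $\rho=0$, by truncation and a logarithmic cutoff.

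\subsection{The global setting}\label{global}
Let $\Sigma$ be the interior of a compact manifold with boundary $Y$ and collar $(0,\rho_0]\times Y$. We say that $M=\RR_t\times\Sigma$ has \emph{repulsive singular boundary} if $dt$ is timelike and, near every point of $\RR\times Y$, the metric is Kasner-like and repulsive, with $E_0$ a positive multiple of $\partial_t$ and $E_1,\dots,E_{d-1}$ tangent to $Y$. Then $p_0$ and $E_0$ are determined by $g(\partial_t,\partial_t)$, so they are defined on all of $\RR\times Y$.

Extend $\rho^{p_0}$ to a positive smooth function on $M$, and set
\[
\En_u(t)=\int_{\{t\}\times\Sigma}e(u)\,\frac{d\mathrm{vol}_g}{dt},\qquad
\|f\|_{t_0}^2=\int_{|t|\le t_0}\rho^{2p_0}|f|^2\,d\mathrm{vol}_g .
\]
The space $\cH_t$ is the closure of smooth compactly supported Cauchy data in the norm $\En^{1/2}$. Smooth timelike walls with the Dirichlet condition can be added as further boundary components without changing the proofs.

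\section{Reduction to a model form}\label{red}

\subsection{Optical coordinates}
Put
\[
x=\frac{\rho^{1-p_0}}{1-p_0},\qquad \beta_a=\frac{p_a-p_0}{1-p_0}<1,\qquad\text{so }\beta_0=0 .
\]
Passing from $(\rho,w)$ to $(x,w)$ changes $\partial_w$ by $O(\log x)\,x\partial_x$. Hence $\cA_+$ is unchanged. So is the notion of an arriving or leaving ray. From now on $\cA$ and $E_a$ refer to the coordinates $(x,w)$.

Replace $E_a$ by $(1-p_0)^{-\beta_a}E_a$ and put
\[
X_a=x^{-\beta_a}E_a,\qquad \XX=(\partial_x,X_0,X_1,\dots).
\]
Modulo $\cA_+\partial_x$, this is $\rho^{p_0}$ times the frame of Section \ref{defs}. The Klein--Gordon form is therefore
\begin{equation}\label{form}
q(u,v)=\int\big(G\XX u\cdot\overline{\XX v}+Vu\bar v\big)\,d\mu,\qquad d\mu=x^\kappa dx\,d\nu(w).
\end{equation}
Here $\nu$ is a smooth positive density, $G$ is real and symmetric, $G-G_0\in\cA_+$, and $0\le V\in m^2\rho^{2p_0}(1+\cA_+)$. Let $P$ be the operator with $\langle Pu,v\rangle=q(u,v)$ in $L^2(d\mu)$. The norm of $Pu$ on $|t|\le t_0$ is comparable to $\|(\Box_g-m^2)u\|_{t_0}$.

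Only a compact set of $w$ is needed at a time. On it we fix $0<\beta<1$ so close to $1$ that
\begin{equation}\label{beta}
\beta_a<\beta,\qquad G-G_0\in x^{1-\beta}\cA,\qquad V\in x^{-2\beta}\cA .
\end{equation}
In particular $x^\beta X_a$ has coefficients in $\cA$. We then fix $0<\gamma<1$ with $\gamma^2>\beta$.

\subsection{The multiplier}
Choose a smooth $\Lambda_1>0$ with $\Lambda_1=1$ near $0$, $\Lambda_1=x^{-\gamma}$ for large $x$, and $-\gamma\le x\Lambda_1'/\Lambda_1\le0$. For $0<h\le1$ put
\[
\Lambda(x)=h^{-\gamma^2}\Lambda_1(x/h^\gamma),\qquad
\dv=x^{-\kappa}(x^{\kappa+1}\Lambda)',\qquad
T=x\Lambda\partial_x+\tfrac12\dv .
\]
Then $\Lambda\asymp\min(x^{-\gamma},h^{-\gamma^2})$, and $T$ is skew-symmetric for $x^\kappa dx$. We have
\begin{equation}\label{comm}
\begin{gathered}
[\partial_x,T]=(x\Lambda)'\partial_x+\tfrac12\dv',\qquad [x^{-b},T]=b\Lambda x^{-b},\\
(x\Lambda)'\ge(1-\gamma)\Lambda,\qquad |\dv|\le C\Lambda,\qquad |\Lambda'|+|\dv'|\le Ch^{-\gamma}\Lambda,
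\end{gathered}
\end{equation}
and the upper bounds persist under $x\partial_x$. From $\Lambda^{-1}\le C(x^\gamma+h^{\gamma^2})$ we get the inequality on which the paper rests:
\begin{equation}\label{key}
x^{-\beta}\Lambda^{-1}\le C\big(x^{\gamma-\beta}+h^{\gamma^2-\beta}(h/x)^\beta\big).
\end{equation}

\begin{lemma}[Hardy inequality]\label{hardy}
For $v\in C_c^\infty(0,\infty)$, in $L^2(x^\kappa dx)$,
\[
\|(h/x)^\beta v\|\le C(\|h\partial_xv\|+\|v\|).
\]
The same holds with $\Lambda^{1/2}$ inserted in all three norms.
\end{lemma}

\begin{proof}
By scaling take $h=1$; only $x<1$ matters. If $\kappa>2\beta-1$, use $|v(x)|^2\le C\|v\|^2+2\|v'\|^2\int_x^2y^{-\kappa}dy$. Otherwise $\kappa<1$, and we use $|v(x)|^2\le Cx^{1-\kappa}\|v'\|^2$. In both cases the bound is integrable against $x^{\kappa-2\beta}dx$ on $(0,1)$. For the last claim apply the first to $\Lambda^{1/2}v$.
\end{proof}

\section{Results on well-posedness}\label{wp}

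\subsection{Preparations}
Fix a bounded time interval. Choose a timelike vector field along which $t$ increases at unit rate, equal near $Y$ to $\partial_t$ at fixed $x$. Using its flow to identify the slices, we may assume that $\partial_t$ is timelike and $\partial_tx=0$.

A partition of unity $\sum\chi_j^2=1$ gives \eqref{form} and \eqref{beta} on a whole collar. The list $X_a=x^{-\beta_a}E_a$, $a\ge1$, is now longer. The $E_a$, $a\geq1$, are tangent to $Y$ and span $TY$, and $\inf\beta_a>0$. Write $\XX'$ for $\XX$ with $X_0$ omitted. The components of $Y$ are treated one at a time.

In all coefficients of $q$ we replace $t$ by a smooth function which equals $t$ on our interval and is constant near $\pm\infty$. Then all bounds are uniform in $t$, and $P$ is stationary for large $|t|$.

We will solve the Dirichlet problem in $\{x\ge r\}$ and let $r\to0$. All constants below are independent of small $r>0$.

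\textbf{Notation.} In this section $h$ is the operator $(1+\Delta)^{-1/2}$, where $\Delta\geq0$ is the Laplacian of a product metric on $\RR\times Y$, made self-adjoint with respect to $d\nu$. Thus $\Lambda$ and $\dv$ are, for each $x$, functions of $\Delta$.

Call $\omega(x,h)>0$ a \emph{weight} if $|(h\partial_h)^j\omega|\le C_j\omega$ for all $j$. Let $A$ be a differential operator in $w$ of order $k\le1$ with coefficients in $\cA$. The standard pseudodifferential calculus gives, for weights $\omega,\omega_1$ and uniformly in $x$,
\begin{equation}\label{psdo}
\|\omega Av\|\le C\|\omega h^{-k}v\|,\qquad \|\omega[A,\omega_1]v\|\le C\|\omega\omega_1h^{1-k}v\| .
\end{equation}
The commutator $[A,\dv]$ obeys the same bound as $[A,\Lambda]$. We can write $h^{-2}v=v+\sum A_aX_av$ with $A_a$ of order one as above. So
\begin{equation}\label{span}
\|\omega h^{-1}v\|\le C(\|\omega\XX v\|+\|\omega v\|).
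\end{equation}

With $\delta=\min(1-\gamma,\gamma^2-\beta)$, put
\[
\|v\|_1=\|(\XX v,v)\|,\qquad N=\|\Lambda^{1/2}(\XX v,v)\|,\qquad N'=\|(x+h)^\delta\Lambda^{1/2}(\XX v,v)\| .
\]
Since $\Lambda$ is bounded where $x+h$ is bounded below, for every $\eta>0$
\begin{equation}\label{absorb}
N'\le\eta N+C_\eta\|v\|_1 .
\end{equation}
By the spectral theorem we may apply \eqref{key} and Lemma \ref{hardy} with the operator $h$. Together with \eqref{span} and $h\Lambda\le1$ this gives
\begin{equation}\label{gain}
\|\Lambda^{1/2}x^{-\beta}v\|\le\|\Lambda^{-1/2}x^{-\beta}h^{-1}v\|\le CN' .
\end{equation}

\subsection{A Morawetz estimate}

\begin{lemma}\label{mor}
Let $v$ be smooth in $\{x\ge r\}$, with all derivatives in $L^2$, supported in the collar, and zero at $x=r$. Then
\[
N^2\le C\big(\|Pv\|+\|v\|_1\big)\|v\|_1 .
\]
\end{lemma}

\begin{proof}
Let $F=Pv$. Integration by parts gives
\begin{equation}\label{ident}
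\begin{split}
2\Rea\langle F,Tv\rangle={}&J+2\Rea\langle G\XX v,[\XX,T]v\rangle\\
&+\Rea\langle[G,T]\XX v,\XX v\rangle+2\Rea\langle Vv,Tv\rangle,
\end{split}
\end{equation}
where $J=r^{\kappa+1}\Rea\langle G^{xx}\partial_xv,\Lambda\partial_xv\rangle_{x=r}$. Since $G^{xx}-1\in x^{1-\beta}\cA$, \eqref{psdo} shows that $J\ge0$ for small $r$. By \eqref{span}, $\|Tv\|+\|\Lambda v\|\le C\|v\|_1$. The last term of \eqref{ident} is $O(NN')$ by \eqref{beta} and \eqref{gain}.

\textbf{The main term.} We have
\[
[X_a,T]=\Lambda\beta_aX_a+[X_a,\Lambda]x\partial_x+\tfrac12[X_a,\dv].
\]
By \eqref{psdo}, the last two terms applied to $v$ have the sizes of $x^{1-\beta}\Lambda\partial_xv$ and $x^{-\beta}\Lambda v$. The term $\dv'v$ in \eqref{comm} has the size of $h^{1-\gamma}\Lambda h^{-1}v$. These contribute $O(NN')$. So do $G-G_0$ and the commutators $[\Lambda^{1/2},\beta_a]$. Hence
\[
2\Rea\langle G\XX v,[\XX,T]v\rangle\ge c\|\Lambda^{1/2}\XX'v\|^2-CNN' .
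\]

\textbf{The commutator with $G$.} We have
\[
[G,T]=[G,\Lambda]x\partial_x-\Lambda(x\partial_xG)+\tfrac12[G,\dv],
\]
and the last two terms contribute $O(NN')$. For the first, solve $Pv=F$ for $\partial_x^2v$ and use $x\partial_xX_a=xX_a\partial_x-\beta_aX_a$. This yields
\[
x\partial_x\XX v=c_1xF+c_2\XX v+x^{1-\beta}A\XX v+c_3x^{1-2\beta}v ,
\]
with $c_j\in\cA$ and $A$ of order one in $w$. The operator $[G,\Lambda]$ has size $h\Lambda\le1$. So the term with $F$ contributes $O(\|F\|\|v\|_1)$ and the others contribute $O(NN')$.

\textbf{The time derivative.} So far $\|\Lambda^{1/2}\XX'v\|^2\le C(\|F\|\|v\|_1+NN')$. The same bounds give
\[
\Rea\langle F,\Lambda v\rangle=\|\Lambda^{1/2}\XX'v\|^2-\|\Lambda^{1/2}X_0v\|^2+O(NN'),
\]
which controls $\Lambda^{1/2}X_0v$. Finally $\|\Lambda^{1/2}v\|\le C\|v\|_1$, and $NN'$ is absorbed by \eqref{absorb}.
\end{proof}

\begin{lemma}\label{bilinear}
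Let $v$ be as in Lemma \ref{mor}. Let $U$ be a component of $G\XX v$, and let $A$ be a vector field in $w$ with coefficients in $\cA$. For every $\eta>0$ and every time interval $I$,
\[
|\langle 1_IU,x^{-\beta}Av\rangle|\le\eta\|Pv\|\|v\|_1+C_\eta\|v\|_1^2 .
\]
\end{lemma}

\begin{proof}
At fixed $x$, the norm $\|\Lambda^{1/2}U\|$ is uniformly equivalent to
\[
\inf_{U=U_1+U_2}\big(x^{-\gamma/2}\|U_1\|_{L^2}+\|U_2\|_{H^{\gamma^2/2}}\big).
\]
Since $\gamma^2/2<1/2$, multiplication by $1_I$ is bounded on both spaces, uniformly in $I$. Thus $\|\Lambda^{1/2}1_IU\|\le CN$. By \eqref{psdo} and \eqref{gain} the pairing is $O(NN')$. Now apply \eqref{absorb} and Lemma \ref{mor}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\

\textbf{Step 1: the energy estimate with a wall.} Let $u$ solve $Pu=f$ in $\{x\ge r\}$ with the Dirichlet condition. Assume that $f$ and the data are smooth and compactly supported in $x>r$. This is a classical mixed problem, and $u$ is smooth. By stationarity its derivatives grow at most polynomially in $t$.

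Let $\En(t)$ be the energy associated with $\partial_t$, plus $\|u(t)\|^2$. By Lemma \ref{hardy} it is comparable to $\En_u(t)$. For $a\ge1$ we have $[\partial_t,X_a]=x^{-\beta}A_a$, where $A_a$ is tangent to $Y$ and has coefficients in $\cA$. If $\psi(x)$ is a cutoff to the collar, the energy identity reads
\begin{equation}\label{dE}
\En'(t)=2\Rea\sum_{a\ge1}\int_{\{t\}\times\Sigma}\psi^2(G\XX u)_a\,x^{-\beta}\overline{A_au}\,\frac{d\mu}{dt}+O\big(\En+\|f(t)\|\En^{1/2}\big).
\end{equation}

For $K\geq1$ put $\zeta=1/\cosh(Kt)$, $v=\psi\zeta u$, and
\[
\cE^2=\int\zeta^2\big(\En+K^2\|u(t)\|^2\big)\,dt .
\]
By \eqref{beta}, $|[P,\psi\zeta]u|\le CK\zeta(|\XX u|+x^{-\beta}|u|+K|u|)$. Hence
\[
\|v\|_1\le C\cE,\qquad \|Pv\|\le\|\zeta f\|+CK\cE .
\]
Multiply \eqref{dE} by $\zeta^2$ and integrate over an interval $I$. We have $\psi\zeta A_au=A_av$. Replacing $\psi\zeta\XX u$ by $\XX v$ costs at most $CK\|\zeta x^{-\beta}u\|\cE\le CK^\beta\cE^2$, by Lemma \ref{hardy} with $h=1/K$. Lemma \ref{bilinear} now gives
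\begin{equation}\label{dE2}
\Big|\int_I\zeta^2\En'\,dt\Big|\le C\|\zeta f\|\cE+(C\eta K+CK^\beta+C_\eta)\cE^2 .
\end{equation}

Let $\mathcal S=\sup\zeta^2\En+K\int\zeta^2\En\,dt$, which is finite. The function $\zeta^2$ decreases in $|t|$, and $|(\zeta^2)'|\ge K\zeta^2$ for $|t|\ge1/K$. Integrating $(\zeta^2\En)'$ from $0$ to $t$ therefore bounds $\mathcal S$ by $C\En(0)$ plus a constant times the right side of \eqref{dE2}. The weighted Poincar\'e inequality in $t$ gives $K\cE^2\le C\mathcal S+CK^2\En(0)$. Take $\eta$ small and then $K$ large. We obtain $\mathcal S\le C(\En(0)+\|f\|^2)$. On $|t|\le t_0$ the solution depends only on the values of $f$ there, so \eqref{enest} holds uniformly in $r$.

\textbf{Step 2: existence.} Extend these solutions $u^r$ by zero. They are bounded in $\cD$ locally in time, so a subsequence converges weakly to a finite energy solution $u$. By the equation, the Cauchy data at each time converge as distributions. They are bounded in $\cH_t$, so they converge weakly there, and $u$ satisfies \eqref{enest}.

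By Rellich's theorem and Lemma \ref{hardy}, $u^r(t)\to u(t)$ strongly in $L^2$. So for $f=0$ the conservation of the Klein--Gordon product passes to the limit. General data and sources follow by density.

\textbf{Step 3: uniqueness.} Let $u$ have finite energy, $Pu=0$, and zero data at $t=0$. Then $u_+=1_{t>0}u$ solves $Pu_+=0$. It has finite energy, being the limit of $\chi(t/\epsilon)u$ for a smooth step function $\chi$ vanishing on $t\le0$. Indeed $\|\epsilon^{-1}\chi'(t/\epsilon)u\|\le C\|\partial_tu\|_{L^2(0<t<C\epsilon)}\to0$.

For $f\in C_c^\infty(M)$, Step 2 started at a late time gives a finite energy $v$ with $Pv=f$ which vanishes for large $t$. Both $u_+$ and $v$ can be approximated by test functions, and their supports overlap in a bounded time interval. So $\langle u_+,f\rangle=q(u_+,v)=0$, and $u_+=0$. The same argument applies to $t<0$.

Solving backwards from time $t$ now gives the inverse of the evolution. \qed

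\subsection{Proof of Proposition \ref{propB}}
Here $x=\rho$ and $\kappa=0$. On functions $e^{iky_1}u(t,x)$ the operator is $\partial_t^2+A(t)$, where $A=-\partial_x^2+k^2x^{2b(t)}$ with the Dirichlet condition.

Let $\omega(t)^2$ be the lowest eigenvalue of $A(t)$ on $(0,\infty)$, and $\phi(t)$ its positive normalized eigenfunction. Rescaling $x$ by $k^{1/(1+b)}$ reduces $A$ to a multiple of $-\partial_x^2+x^{2b}$, whose ground state is simple, rapidly decreasing and smooth in $b$. Hence $\omega\asymp k^{1/(1+b(t))}$, the spectral gap is $\asymp\omega^2$, and each $t$-derivative costs a factor $O(\log k)$.

Since $\partial_t\phi\perp\phi$, we can put $\phi_1=-2i\omega(A-\omega^2)^{-1}\partial_t\phi$, which is $O(\omega^{-1}\log k)$ in $L^2$. With $\Theta'=\omega$, let $u=\omega^{-1/2}e^{i\Theta}(\phi+\phi_1)$. Then
\[
(\partial_t^2+A)u=e^{i\Theta}\big[2i\omega^{1/2}\partial_t\phi_1+\partial_t^2\big(\omega^{-1/2}(\phi+\phi_1)\big)\big]=O_{L^2}(\omega^{-1/2}\log^2k).
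\]
Cutting off to $x\le1$ costs $O(k^{-\infty})$. But $\En_u(t)\asymp\omega(t)$, and $\omega(t)/\omega(0)\to\infty$ as $k\to\infty$ for each $t>0$. \qed

\section{Geometry of the rays}\label{rays}

From now on we work near a regular point $w_0$, with $\theta_0$ hyperbolic. Let $\xi$ be dual to $x$, and put $\zeta_a=x^{-\beta_a}\theta(E_a)$. The principal symbol of $P$ is $Q=G(\xi,\zeta)\cdot(\xi,\zeta)$, and rays are integral curves of $H_Q$ in $\{Q=0\}$. Our escape function is
\[
\sigma=x^{1-\gamma}\xi .
\]

\begin{lemma}\label{flow}
On $\{Q=0\}$, for $(x,w,\theta)$ near $(0,w_0,\theta_0)$,
\begin{equation}\label{ham}
|\xi|+|H_Qx|\le C,\qquad |H_Qw|+|H_Qtheta|\le Cx^{-\beta},\qquad H_Q\sigma\ge cx^{-\gamma},
\end{equation}
where $H_Qtheta$ stands for $H_Q\theta$. Moreover, let $\Gamma\subset\{Q=0,\ x>0\}$ be a closed union of rays. If $\Gamma$ contains a sequence of points with $\xi\le0$ and $(x,w,\theta)\to(0,w_0,\theta_0)$, then it contains a ray arriving at $(w_0,\theta_0)$.
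\end{lemma}

\begin{proof}
As $(x,w,\theta)\to(0,w_0,\theta_0)$ we have $\zeta_a\to0$ for $a\in I_-$. So $Q=0$ gives $\xi^2+\sum_{I_+}\zeta_a^2=R+o(1)$. The derivatives of $\zeta_a$ in $(w,\theta)$ are $O(x^{-\beta})$, and
\[
x^\gamma H_Q\sigma=2(1-\gamma)\xi^2+2\sum_a\beta_a\zeta_a^2+o(1).
\]
This proves \eqref{ham}. Thus $\sigma$ is a parameter along rays, $(x,w,\theta)$ is uniformly Lipschitz in $\sigma$, and $x^{1-\gamma}\ge|\sigma|/C$.

At the given points $\sigma\le0$ and $\sigma\to0$. So the rays through them extend backwards to $\sigma=-\sigma_*$, for a fixed small $\sigma_*>0$. A subsequence converges locally uniformly on $[-\sigma_*,0)$ to a ray in $\Gamma$. On this ray $(x,w,\theta)=(0,w_0,\theta_0)+O(\sigma)$.
\end{proof}

\begin{lemma}\label{unique}
Under the subcriticality condition exactly one ray leaves $(w_0,\theta_0)$, and exactly one arrives.
\end{lemma}

\begin{proof}
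We treat leaving rays; arriving rays differ by the sign of $\xi$. By \eqref{ham}, $d\sigma\ge cx^{-\gamma}|dx|$ along a leaving ray, and $\sigma\to0$ at its initial end. So $\sigma\ge cx^{1-\gamma}$, that is, $\xi\ge c$. We may therefore use $x$ as parameter and solve $Q=0$ for $\xi$.

As unknown take the vector $y$ formed by $w$, the $\zeta_i$ with $i\in I_+$, and the $\theta(E_a)$ with $a\notin I_+$. It is bounded along the ray. Take the Poisson bracket in $(w,\theta)$ of two components of $y$ and multiply it by $x$. We claim that the result is affine in the fibre components of $y$, with coefficients in $\cA_+$. If at most one of the two components is a $\zeta_i$, this follows from $\beta_i<1$. In the remaining case, up to sign,
\[
x\{\zeta_i,\zeta_j\}=x^{1-\beta_i-\beta_j}\sum_ke^k([E_i,E_j])\,\theta(E_k)+\cA_+\zeta_i+\cA_+\zeta_j .
\]
Subcriticality says that $\beta_i+\beta_j-\beta_k<1$ for each term that occurs. For $k\in I_+$ use $\theta(E_k)=x^{\beta_k}\zeta_k$. For other $k$ use $\beta_k\le0$. This proves the claim.

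Hence Hamilton's equations take the form
\[
x\,\frac{dy}{dx}+B(w)y=\mathcal R(x,y),\qquad |\mathcal R|+|\partial_y\mathcal R|\le Cx^\epsilon ,
\]
for some $\epsilon>0$. Here $B$ multiplies $\zeta_i$ by $\beta_i$ and the other components by $0$. Integrating, we find first that the other components are within $O(x^\epsilon)$ of their limits. Since $\zeta_i$ is bounded and $\beta_i(w_0)>0$, it then follows that $\zeta_i=O(x^\epsilon)$.

Let $y_0$ be the prescribed limit, with $\zeta_i=0$, and $B_0=B(w_0)$. Leaving rays thus correspond to the solutions $y=y_0+O(x^\epsilon)$ of
\[
y(x)=y_0+\int_0^x(x'/x)^{B_0}\big[\mathcal R(x',y)-(B(w)-B_0)y\big]\frac{dx'}{x'} .
\]
On a short interval the right side maps $\{|y-y_0|\le x^{\epsilon/2}\}$ into itself and is a contraction in the supremum norm. So there is exactly one solution.
\end{proof}

\section{Some preparations for the commutator estimate}\label{prep}

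From now on $h$ is a small number, and $\varepsilon=h^{1-\gamma}$. Note that $h\Lambda\le\varepsilon$.

\subsection{Localization}
Choose coordinates with $d\nu=dw$, and let $\eta>0$ be small. Compose all coefficients with a map which is the identity near $w_0$, is constant far away, and has small range. They are then defined for all $w\in\RR^d$, with uniform bounds, and $E_a,\beta_a$ stay within $\eta$ of their values at $w_0$.

Let $\mathcal B$ be a closed ball about $(w_0,\theta_0)$ of radius less than $\eta/2$. Let $\chi_0,\chi_1\in C_c^\infty(\RR^d)$ be supported where the coefficients were not changed, with $\chi_0=1$ near the projection of $\mathcal B$ and $\chi_1=1$ near $\supp\chi_0$. Choose a smooth $\varphi\ge0$ with $\varphi(w_0,\theta_0)=0$ and $\varphi=10$ off $\mathcal B$. Let $\Phi$ be its semiclassical Weyl quantization in $w$. For small $h$ we have $\Phi\ge-\frac12$.

After this we choose $x_1>0$ small. All functions below are supported in $x\le3x_1$. Let $\cV$ be the space of such $v\in\cD$ with $1_{\Phi\le5}v=v$.

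For $f\in C_c^\infty(-\infty,10)$, the operator $f(\Phi)$ is pseudodifferential, with principal symbol $f(\varphi)$ and microsupport in $\{\varphi\in\supp f\}$ \cite[Ch.~8]{DS}. So for $v\in\cV$, at each $x$,
\begin{equation}\label{loc}
\|(hD_w-\theta_0)v\|\le\eta\|v\|,\qquad \|(1-\chi_0)v\|_{H^1(\RR^d)}=O(h^\infty)\|v\| .
\end{equation}

Put
\[
\varrho=x^{-\beta}\Lambda^{-1},\qquad \mathbf Dv=(h\XX v,v,\varrho v),\qquad \|v\|_\Lambda=\|\Lambda^{1/2}\mathbf Dv\|,\qquad \fq=h^2q .
\]
By \eqref{key} and Lemma \ref{hardy},
\begin{equation}\label{small}
\|\Lambda^{1/2}\varrho v\|\le C\big(x_1^{\gamma-\beta}+h^{\gamma^2-\beta}\big)\|v\|_\Lambda .
\end{equation}

\subsection{Iterated commutators}
The operators $S=-ihT$ and $\Phi$ are self-adjoint on $L^2(d\mu)$ and commute. Put $U_\tau=e^{i(\tau_1S+\tau_2\Phi)}$.

\begin{lemma}\label{iter}
For $|\tau_1|\le2/\varepsilon$, the operator $U_\tau$ moves supports in $x$ by $O(h^\gamma)$, and $\|U_\tau v\|_\Lambda\le C(1+|\tau_2|)\|v\|_\Lambda$. Moreover $\partial_\tau^\alpha\fq(U_\tau u,U_\tau v)=\fq_\alpha(U_\tau u,U_\tau v)$, where the Hermitian forms $\fq_\alpha$ satisfy
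\[
|\fq_\alpha(u,v)|\le C_\alpha h\varepsilon^{|\alpha|-1}\|u\|_\Lambda\|v\|_\Lambda,\qquad|\alpha|\ge1 .
\]
\end{lemma}

\begin{proof}
By density we may take $u,v$ smooth and supported away from $x=0$.

Let $\mathfrak M$ be the algebra of matrices $M(x;h)$ of operators on $L^2(\RR^d)$ for which every $(x\partial_x)^j(h^{-1}\mathrm{ad}_\Phi)^kM$ is uniformly bounded for $x\le3x_1$. It contains $\cA$ and $\Lambda^{-1}$. Since $\varphi-10$ has compact support, it also contains $[x^\beta X_a,\Phi]$. Therefore
\begin{equation}\label{M12}
[\mathbf D,hT]=h\Lambda M_1\mathbf D,\qquad [\mathbf D,i\Phi]=h\Lambda M_2\mathbf D,\qquad M_1,M_2\in\mathfrak M .
\end{equation}
By \eqref{comm}, $M_1$ is diagonal up to $O(\varepsilon)$, with the entry $(x\Lambda)'/\Lambda$ for $h\partial_xv$ and the entry $\beta_a$ for $hX_av$. The matrix $M_2$ acts only on the component $\varrho v$, because $[hX_a,\Phi]v=h\Lambda[x^\beta X_a,\Phi]\varrho v$.

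The operator $e^{\tau_1hT}$ is the pull-back by the time $h\tau_1$ flow of $x\Lambda\partial_x$, multiplied by the square root of the Jacobian. As $h|\tau_1|\Lambda\le2$, this flow changes $x$, $\Lambda$ and $\partial_x$ by bounded factors. It moves $x$ by $O(h|\tau_1|)=O(h^\gamma)$. By \eqref{comm}, $h\partial_x$ of the logarithm of the Jacobian is $O(\varepsilon)$. This bounds $e^{\tau_1hT}$. The bound for $e^{i\tau_2\Phi}$ follows from \eqref{M12} and Duhamel's formula, since $\varrho$ commutes with $\Phi$.

For $M\in\mathfrak M$ let $[M]_n(u,v)=\langle(h\Lambda)^nM\mathbf Du,\mathbf Dv\rangle$. Then
\[
\fq=\big[\diag\big(G,0,(h\Lambda)^2x^{2\beta}V\big)\big]_0 .
\]
By \eqref{M12}, differentiation in $\tau_1$ and in $\tau_2$ turns $[M]_n$ into, respectively,
\begin{equation}\label{deriv}
\begin{gathered}
\big[MM_1+M_1^*M-\Lambda^{-n}x\partial_x(\Lambda^nM)\big]_{n+1},\\
\big[MM_2+M_2^*M+i(h\Lambda)^{-1}[M,\Phi]\big]_{n+1}.
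\end{gathered}
\end{equation}
Both new matrices are in $\mathfrak M$. It remains to use $(h\Lambda)^n\le h\varepsilon^{n-1}\Lambda$.
\end{proof}

\subsection{The operator calculus}
Let $a(\sigma,\lambda)=\int\hat a(\tau)e^{i(\tau_1\sigma+\tau_2\lambda)}d\tau$ be real and in $C_c^\infty(\RR^2)$. Define
\[
\Op(a)=\int_{|\tau_1|\le1/\varepsilon}\hat a(\tau)U_\tau\,d\tau .
\]
This operator is self-adjoint. It is uniformly bounded for $\|\cdot\|_\Lambda$, and also for $\|\Lambda^{1/2}\cdot\|$, in the latter case independently of $\varphi$ and $x_1$. Since $\hat a$ decreases rapidly, in these norms
\[
\Op(a)\Op(b)=\Op(ab)+O(h^\infty),\qquad \Op(a)S=\Op(\sigma a)+O(h^\infty).
\]
There is no truncation in $\tau_2$. So $\Op(a)$ maps into $\cV$ if $\supp a\subset\{\lambda\le5\}$, and $\Op(a)=0$ if $\supp a\subset\{\lambda<-\frac12\}$.

Let $\fq_0=\fq$. Write $\fq_\alpha(U_\tau u,v)=\fq_\alpha(U_\tau u,U_\tau v')$ with $v'=U_{-\tau}v$, and apply Taylor's formula at $\tau=0$ with $v'$ held fixed. Lemma \ref{iter} gives, for all $\alpha$ and all $n\ge1$,
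\begin{equation}\label{expand}
\fq_\alpha(\Op(a)u,v)=\sum_{|\alpha'|<n}\frac{(-i)^{|\alpha'|}}{\alpha'!}\,\fq_{\alpha+\alpha'}\big(u,\Op(\partial^{\alpha'}a)v\big)+O(h\varepsilon^{|\alpha|+n-1})\|u\|_\Lambda\|v\|_\Lambda .
\end{equation}

On a compact subset of $\{x>0\}$ we have $\Lambda=x^{-\gamma}$ for small $h$. There $S$ is conjugate, by a smooth factor, to $hD$ in the variable $x^\gamma/\gamma$. So there $\Op(a)$ is an ordinary semiclassical operator, with principal symbol $a(x^{1-\gamma}\xi,\varphi)$ and microsupport in $\{(x^{1-\gamma}\xi,\varphi)\in\supp a\}$.

\subsection{Positivity}
Write $\fq_1,\fq_2$ for the first derivatives in $\tau_1,\tau_2$.

\begin{lemma}\label{pos}
If $\eta$, then $x_1$, then $h$ are small enough, then for $v\in\cV$
\begin{align}
\|v\|_\Lambda^2&\le C\big(\|\Lambda^{1/2}v\|^2+|\fq(v,\Lambda v)|\big),\label{ell}\\
\|v\|_\Lambda^2&\le Ch^{-1}(\fq_1+\fq_2)(v,v)+C'|\fq(v,\Lambda v)|,\label{poscom}
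\end{align}
with constants independent of $x_1$.
\end{lemma}

\begin{proof}
Call a term \emph{small} if it is bounded by $(C\eta+o(1))\|v\|_\Lambda^2$, where $C$ does not depend on our choices and $o(1)\to0$ as $x_1,h\to0$. Put
\[
Z^2=\|\Lambda^{1/2}h\partial_xv\|^2+\sum_{a\in I_+}\|\Lambda^{1/2}hX_av\|^2 .
\]
By \eqref{loc}, at each $x$ we have $\|hX_av-i\theta_0(E_a)v\|\le C\eta\|v\|$ for $a\in I_0$, and $\|hX_av\|=o(1)\|v\|$ for $a\in I_-$. With \eqref{beta} and \eqref{small} this gives
\[
\|v\|_\Lambda^2\le C(Z^2+\|\Lambda^{1/2}v\|^2),\qquad
\Rea\fq(v,\Lambda v)=Z^2-R\|\Lambda^{1/2}v\|^2+\text{small}.
\]
These imply \eqref{ell}.

By \eqref{deriv} and the form of $M_1$, we have $h^{-1}\fq_1(v,v)\ge cZ^2+\text{small}$. By \eqref{deriv}, \eqref{small} and $\Lambda^{-1}=o(1)$, the term $h^{-1}\fq_2(v,v)$ is small. Since $R>0$, \eqref{poscom} follows.
\end{proof}

\section{The commutator estimate}\label{est}

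\begin{proposition}\label{prop}
Let $u$ be as in Theorem \ref{thmC}. Suppose that $\WF^s(u)$ has no point with $\xi\le0$ and $(x,w,\theta)$ in some neighborhood of $(0,w_0,\theta_0)$. Then $\WF^s(u)$ contains no ray leaving $(w_0,\theta_0)$.
\end{proposition}

\begin{proof}
Say that a function $k(h)$ has \emph{order $s$} if $\int_0^{h_0}h^{-2s}k(h)^2\,dh/h<\infty$. We use the standard Littlewood--Paley description of $\WF^s$. Let $B$ be a semiclassical operator with compact microsupport away from the zero section. If the microsupport misses $\WF^s(u)$, then $\|Bu\|$ has order $s$. Conversely, if $\|Bu\|$ has order $s$, then $\WF^s(u)$ misses the elliptic set of $B$.

\textbf{Step 1: the source term.} Take $[0,3x_1]\times\mathcal B$ inside the given neighborhood. Let $\psi(x)$ equal $1$ for $x\le x_1$ and $0$ for $x\ge2x_1$. Put $u_1=\psi\chi_1u$ and $F=\chi_0[P,\psi]u\in L^2$. Then $\|u_1\|_\Lambda=O(h^{-1/2})$. By \eqref{loc},
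\[
\fq(u_1,v)=h^2\langle F,v\rangle+O(h^\infty)\|v\|_\Lambda,\qquad v\in\cV .
\]

By compactness there is $\delta\in(0,1)$ such that $\sigma>\delta$ on the part of $\WF^s(u)$ over $[x_1,2x_1]\times\mathcal B$. Let
\[
\Omega=\{\sigma>-3,\ \lambda>-3,\ \sigma+\lambda<\delta\},\qquad \Omega_e=\Omega\cap\{\sigma<-\tfrac12\}.
\]
For $a\in C_c^\infty(\Omega)$, the norm $\|h\Op(a)F\|$ has order $s$. For $a\in C_c^\infty(\Omega_e)$ it is $O(h^\infty)$, because $|\sigma|\le Cx_1^{1-\gamma}<\frac12$ on the relevant part of $\{Q=0\}$.

Let $a,c\in C_c^\infty(\Omega)$ with $c=1$ near $\supp a$. Put $A=\Op(a)$ and $\tilde u=\Op(c)u_1$. By \eqref{expand} and the product rule,
\begin{equation}\label{src}
A\tilde u=Au_1+O(h^\infty),\qquad \fq(\tilde u,Av)=h^2\langle AF,v\rangle+O(h^\infty)\|v\|_\Lambda .
\end{equation}
Use this with $v=\Lambda A\tilde u$, together with \eqref{expand} for $n=1$ and $h\|\Lambda v\|_\Lambda\le C\varepsilon\|v\|_\Lambda$. We get
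\begin{equation}\label{lagr}
|\fq(A\tilde u,\Lambda A\tilde u)|\le C\|hAF\|^2+C\varepsilon\|\tilde u\|_\Lambda^2+O(h^\infty).
\end{equation}

\textbf{Step 2: the elliptic region.} Let $a,c\in C_c^\infty(\Omega_e)$ and $v=A\tilde u$. Fix once and for all $a_1\in C_c^\infty$ equal to $1/\sigma$ on $[-3,-\frac12]\times[-3,4]$. Then $v=\Op(a_1)Sv+O(h^\infty)$, so
\[
\|\Lambda^{1/2}v\|\le C(x_1^{1-\gamma}+\varepsilon)\|v\|_\Lambda+O(h^\infty),
\]
with $C$ independent of $x_1$. For small $x_1$, \eqref{ell} and \eqref{lagr} give
\[
\|Au_1\|_\Lambda\le C\varepsilon^{1/2}\|\Op(c)u_1\|_\Lambda+O(h^\infty).
\]
By iteration, $\|\Op(a)u_1\|_\Lambda=O(h^\infty)$ for every $a\in C_c^\infty(\Omega_e)$.

\textbf{Step 3: the positive commutator.} Let $0<\delta'<\delta$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Put
\[
a=\chi(\sigma)\chi(\lambda)\exp\Big(-\frac1{\delta'-\sigma-\lambda}\Big),\qquad b=\frac{a}{\delta'-\sigma-\lambda}
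\]
where $\sigma+\lambda<\delta'$, and $a=b=0$ elsewhere. Let $B=\Op(b)$.

We have $\partial_\sigma a^2=-2b^2$ up to a term supported in $\Omega_e$, which is negligible by Step 2. We have $\partial_\lambda a^2=-2b^2$ up to a term supported in $\lambda\le-1$, whose quantization is zero. Apply \eqref{expand} to $a^2$ with $n=2$, and then to $b$ with $|\alpha|=n=1$. This gives
\[
|(\fq_1+\fq_2)(B\tilde u,B\tilde u)|\le|\fq(\tilde u,\Op(a^2)\tilde u)|+Ch\varepsilon\|\tilde u\|_\Lambda^2+O(h^\infty).
\]
Since $a$ is a smooth multiple of $b$, \eqref{src} bounds the first term on the right by $Ch\|hAF\|\|B\tilde u\|_\Lambda+O(h^\infty)$. Now apply \eqref{poscom} to $B\tilde u$, and \eqref{lagr} with $B$ in place of $A$:
\begin{equation}\label{step}
\|Bu_1\|_\Lambda\le C\big(\|hAF\|+\|hBF\|+\varepsilon^{1/2}\|\Op(c)u_1\|_\Lambda\big)+O(h^\infty).
\end{equation}

\textbf{Step 4: iteration.} Suppose that $\|\Op(c)u_1\|_\Lambda$ has order $s'$ for all $c\in C_c^\infty(\Omega)$. This holds for $s'=-1$. For suitable $\delta'$, any element of $C_c^\infty(\Omega)$ is the sum of a smooth multiple of $b$, a term supported in $\Omega_e$, and a term supported in $\lambda<-\frac12$. So \eqref{step} improves the order to $\min(s,s'+\frac{1-\gamma}2)$. After finitely many steps the order is $s$.

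Take $c=1$ near $(0,0)$. On a leaving ray $(\sigma,\varphi)\to(0,0)$. So $\Op(c)$ is elliptic at the points of the ray with small $x$, and these points are not in $\WF^s(u)$.
\end{proof}

\section{Main results on the wavefront set}\label{main}

\begin{proof}[\textbf{Proof of Theorem \ref{thmC}}]
By H\"ormander's theorem \cite[Section 26.1]{Ho}, $\WF^s(u)$ is a closed union of rays in $\{x>0\}$. Suppose that it contains a ray leaving $(w_0,\theta_0)$. By Proposition \ref{prop} it contains points with $\xi\le0$ and $(x,w,\theta)\to(0,w_0,\theta_0)$. By Lemma \ref{flow} it contains an arriving ray.

The map $(\xi,\theta)\mapsto(-\xi,-\theta)$ reverses rays and sends $\WF^s(u)$ to $\WF^s(\bar u)$. Applying the above to the solution $\bar u$ and the covector $-\theta_0$ gives the converse. Part (2) is Lemma \ref{unique}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{corD}}]
Here $I_+=\{1,2\}$, and $[E_1,E_2]$ is a combination of $E_1$ and $E_2$. So subcriticality reduces to $p_1,p_2<1$, which holds. The hyperbolic covectors are the nonzero multiples of $e^0$. It remains to show that on any ray with $(x,w)\to(0,w_0)$, the covector $\theta$ tends to one of them.

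On $\{Q=0\}$ we have $|\xi|+|\zeta_1|+|\zeta_2|\le C|\zeta_0|$, so $\theta/\zeta_0\to e^0$. By homogeneity, \eqref{ham} gives
\[
H_Q\sigma\ge cx^{-\gamma}\zeta_0^2,\qquad |H_Q\zeta_0|\le Cx^{-\beta}\zeta_0^2,\qquad |\sigma|\le Cx^{1-\gamma}|\zeta_0| .
\]
Hence $H_Q(\sigma/|\zeta_0|)\ge c\,\big|H_Q\log|\zeta_0|\big|$ for small $x$. Since $\sigma/|\zeta_0|$ is bounded, $\log|\zeta_0|$ has a finite limit. So $\theta$ tends to a nonzero multiple of $e^0$, and Theorem \ref{thmC} applies.
\end{proof}

\end{document}
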